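# A (1.36 + ε)-approximation algorithm and a hardness gap for Sorting By Transpositions

Claude

*Autonomous unpublished manuscript*

## Abstract

**Background.** A transposition exchanges two neighbouring blocks of a permutation. Sorting By Transpositions (SBT) asks for a shortest sequence of transpositions leading to the identity. The best known approximation ratio has been 1.375 since the work of Elias and Hartman, and no comparison with the classical cycle lower bound alone can improve it. Whether SBT has a polynomial-time approximation scheme has been open since the problem was shown to be NP-hard.

**Results and conclusions.** For every fixed $\varepsilon>0$, we prove that SBT has a deterministic polynomial-time $(34/25+\varepsilon)$-approximation algorithm. It computes two solutions. The first saves transpositions over the $11/8$ bound. When the saving is small, the instance splits into bounded parts with few connections, and the second solution is close to optimal. We also prove that SBT is NP-hard to approximate within some constant greater than 1. Hence it has no approximation scheme unless P = NP.

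## Background

The order of the genes in a chromosome without duplications can be recorded as a permutation. Counting the rearrangements that separate two such orders gives a measure of evolutionary distance. When only transpositions are allowed, this is the problem of computing the transposition distance $d_t(\pi)$ from a permutation $\pi$ to the identity.

Bafna and Pevzner [1] gave a lower bound based on cycles and a 1.5-approximation. Elias and Hartman [2] reached 1.375 through a computer-assisted analysis. Silva, Kowada, Rocco and Walter [3] showed that this algorithm can exceed its ratio by one transposition, and restored the guarantee in time $O(n^6)$. Alexandrino et al. [4] reduced the time to $O(n^5)$. The ratio itself has not been improved; see [5] for a recent account.

Bulteau, Fertin and Rusu [6] proved that SBT is NP-hard and asked whether it has an approximation scheme. Their reduction has a gap of only one transposition. Silva, Kowada and Walter [7] exhibited permutations, called palisades, whose distance is $11/8$ times the cycle bound. A better ratio therefore requires more information about the optimum.

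We use the algebraic formalism of [3, 8], and several other ideas have earlier sources. Intermediate genomes with several circular chromosomes occur in the multi-break model of Alekseyev and Pevzner [9]. Our finite table of instances adapts a compactness argument of Alon [10, Proposition 19.10]. Comparing graphs through their bounded parts is familiar from property testing [11]. Encoding a formula in the order in which 3-cycles can be applied is the idea of [6], although our gadgets differ.

We first show that sequences passing through permutations with few cycles can be simulated by transpositions at almost no loss. We use this to sort instances with a small cut, and then to obtain the new ratio (Theorem 11). Finally, the same simulation gives the hardness gap (Theorem 13).

## Preliminaries

### Chromosomes and transpositions

Permutations act on a set of $N$ symbols and are composed from right to left. We view a permutation $\alpha$ as a digraph with *arcs* $x\to\alpha(x)$. Left multiplication by $\tau$ redirects the arc entering $y$ to $\tau(y)$. We write $|\rho|$ for the size of the support of $\rho$, and $h(\alpha,\beta)=|\beta\alpha^{-1}|$ for the number of arcs of $\alpha$ missing from $\beta$. A 2-cycle is called a *swap*.

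A *chromosome* is an $N$-cycle. If $\alpha=(x\,P\,y\,Q\,z\,R)$, where $P,Q,R$ are strings, then
$$(x\,y\,z)\alpha=(x\,P\,z\,R\,y\,Q),\qquad (x\,z\,y)\alpha=(x\,P)(y\,Q)(z\,R).\tag{1}$$
Thus a 3-cycle $\tau$ performs a transposition exactly when $\tau\alpha$ is a chromosome. We then call it *applicable*.

Let $d(\alpha,\beta)$ be the least number of transpositions taking $\alpha$ to $\beta$. Then $d_t(\pi)=d(\bar\pi,\bar\iota)$, where $\bar\pi=(0\,\pi_1\dots\pi_n)$ and $\bar\iota=(0\,1\dots n)$. Every pair of chromosomes has this form after renaming the symbols.

The *3-norm* $\|\sigma\|$ of an even permutation is the least number of 3-cycles with product $\sigma$. It equals the sum of $\lfloor \ell/2\rfloor$ over the cycle lengths $\ell$ of $\sigma$ [8]. The cycle lower bound is $d(\alpha,\beta)\ge\|\beta\alpha^{-1}\|$. The following is our only computer-assisted ingredient.

**Theorem 1** (Silva et al. [3], building on [2]). *Let $\alpha,\beta$ be chromosomes and $m=\|\beta\alpha^{-1}\|$. A sequence of at most $11\lfloor m/8\rfloor+\lfloor 3(m\bmod 8)/2\rfloor$ transpositions taking $\alpha$ to $\beta$ can be found in polynomial time.*

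This number is at most $11m/8+1$. It is also at most $3m/2\le h(\alpha,\beta)$.

### Reduction and simplification

Deleting a symbol throughout a sequence of transpositions turns each step into a transposition or an idle step. If $\alpha(x)=\beta(x)=y$, deleting $y$ preserves both the distance and the 3-norm, since $xy$ can be moved as a block [12]. Repeating this *reduces* an instance of 3-norm $m>0$ to one with between $2m$ and $3m$ symbols.

We also use *simplification* [13, 14]. Suppose that $a,b,c$ are consecutive in a cycle of $\beta\alpha^{-1}$ of length $\ell\ge4$. Insert a new symbol just before $c$ in $\alpha$ and just before $a$ in $\beta$. The cycle splits into $(a\,b\,c)$ and a cycle of length $\ell-2$. Starting from a reduced instance, we obtain one with the same 3-norm $m$, at most $3m$ symbols, and only cycles of lengths 2 and 3. Its solutions yield solutions of the original instance by deletion.

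### Routes, gaps and cuts

A *route* is a sequence of permutations with two kinds of steps:

- a transposition between chromosomes, of cost 1;
- a *jump* from any $\alpha$ to any $\alpha'$, of cost $h(\alpha,\alpha')$.

In a route between chromosomes, every maximal run of jumps begins and ends at a chromosome. By Theorem 1, such a route of cost $c$ can be converted into at most $c$ transpositions.

A permutation with $k$ cycles can be *closed* into a chromosome at cost at most $k$. To do so, multiply it on either side by a $k$-cycle having one symbol in each of its cycles.

Given a set $P$ of symbols, the *gap* of $x\in P$ is the path of $\alpha$ that starts at $x$ and stops just before the next symbol of $P$. Left multiplication by a permutation supported on $P$ keeps all gaps intact. A 3-cycle is *$K$-spread* in a chromosome if each gap of its support has at least $K$ symbols.

Given a partition of the symbols, an arc is *cut* if it joins different parts. We write $\operatorname{cut}(\alpha)$ for the number of cut arcs of $\alpha$. Deleting symbols does not increase this number.

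Below, "can be found" means in deterministic polynomial time, with the stated parameters fixed. "Large $N$" means larger than a constant depending on these parameters. Constants in $O(\cdot)$ are absolute.

## Schedules can be simulated by transpositions

A *layer* is a set $T$ of disjoint 3-cycles. Write $\gamma_S$ for the product of a subset $S\subseteq T$. A *schedule* from $\alpha$ is a sequence of layers $T_1,\dots,T_R$. Its *size* is $\sum_i|T_i|$, and its *states* are the permutations
$$\gamma_S\,\gamma_{T_{i-1}}\cdots\gamma_{T_1}\alpha,\qquad S\subseteq T_i.$$
A *guard* is a set of symbols meeting every cycle of every state.

**Example 2.** For $\alpha=(0\,5\,4\,3\,2\,1)$, the layers $\{(0\,2\,4)\}$ and $\{(1\,3\,5)\}$ lead to $\bar\iota$ through $(0\,5)(1\,2)(3\,4)$. The set $\{0,1,3\}$ is a guard. The schedule has size 2, while the distance is 3.

**Lemma 3.** *Let $q$ be even, and let $T$ be a layer of more than $4q^4N/K$ 3-cycles, all $K$-spread in a chromosome $\alpha$. One can find $S\subseteq T$ with $|S|=q$ such that $\gamma_S\alpha$ has at most three cycles, together with a route from $\alpha$ to $\gamma_S\alpha$ of cost at most $q+12$.*

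*Proof.* Write $\alpha$ as a string and divide it into at most $2N/K$ blocks of at most $K$ symbols. Some block contains the middle symbols of $2q^4$ members of $T$. Being spread, each of these has one symbol before the block and one after it.

Name the three substrings $X_0,X_1,X_2$ so that at least $q^4$ of these members run in the direction $X_0\to X_1\to X_2$. Two applications of the Erdős–Szekeres theorem [15] give members $\gamma_i=(x_i\,y_i\,z_i)$, $1\le i\le q$, whose symbols occur in monotone order in each substring. Let $S$ consist of these.

We will cut $\alpha$ into at most six paths and rejoin them. This is a jump to $\alpha\rho$ with $|\rho|\le6$. We then apply all of $S$ by transpositions and jump from $\gamma_S\alpha\rho$ to $\gamma_S\alpha$. There are two cases.

(1) *The three directions are not all equal.* After rotating the names and possibly reversing the indices, we can join the three substrings so that the relevant symbols have cyclic order
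$$x_1\dots x_q\;y_1\dots y_q\;z_q\dots z_1.$$
By Equation (1), $\gamma_1$ is applicable and leaves the symbols of the other $\gamma_i$ in the same order. So all can be applied in turn. Since $|\rho|\le3$, the permutation $\gamma_S\alpha$ has at most three cycles.

(2) *The directions are equal.* Split each $X_j$, $j\in\mathbb Z_3$, into two halves containing $q/2$ relevant symbols each. Join the end of first half $j$ to the start of second half $-j$. Join the end of second half $j$ to the start of first half $1-j$.

Suppose that $a$ members in the first halves and $b$ members in the second halves have been applied. A walk entering first half $j$ next enters a first half at index $j+1+a-b$. The permutation is therefore a chromosome whenever $a-b\in\{0,1\}$. We apply members from the two halves alternately. Finally, every cycle of $\gamma_S\alpha$ contains the last symbol of some $X_j$, so there are at most three cycles. ∎

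**Lemma 4.** *For every $\varepsilon>0$ there is $L$ with the following property. Let $T$ be a layer and $\alpha$ a permutation. Suppose that a given set $B$, with $|B|\le N/L$, meets every cycle of length less than $L$ of every $\gamma_S\alpha$, $S\subseteq T$. Then one can find a route from $\alpha$ to $\gamma_T\alpha$ of cost at most $|T|+\varepsilon N$.*

*Proof.* We choose an even $q$, then $K$, then $L\ge K$, at the end of the proof. Every state has at most $\nu=2N/L$ cycles. We maintain a chromosome $\gamma_S\alpha\rho$ with $|\rho|\le2\nu$, starting by closing $\alpha$.

Call $\gamma\in T\setminus S$ *clean* if, from each of its symbols, the first $K$ symbols along $\gamma_S\alpha$ avoid $B$ and the support of $\rho$. At most $3K\nu$ members are not clean.

Suppose that a clean $\gamma$ is not $K$-spread in the current chromosome. It has a gap of fewer than $K$ symbols, running from $y$ to just before $y'$. This is also a gap in $\gamma_S\alpha$. If $\gamma(y')=y$, the gap would be a short cycle of $\gamma\gamma_S\alpha$ avoiding $B$. Hence $\gamma(y)=y'$, so $\gamma$ is applicable, and we apply it.

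Otherwise all clean members are spread. If there are more than $4q^4N/K$ of them, we apply Lemma 3 and close the result on the right. This batch costs at most $q+15$ and increases $|\rho|$ by at most 3.

Whenever $|\rho|>2\nu$, we jump to a fresh closing of $\gamma_S\alpha$. This costs at most $|\rho|+\nu\le3(|\rho|-\nu)$, which is at most 9 for each batch since the previous fresh closing.

When neither operation is available, at most $4q^4N/K+3K\nu$ members remain, and we jump to $\gamma_T\alpha$. There were at most $N/(3q)$ batches, so the total cost is at most
$$|T|+8N/q+12q^4N/K+(9K+3)\nu.$$
Choosing $q$, $K$ and $L$ large, in this order, proves the lemma. ∎

**Theorem 5.** *Fix $\varepsilon>0$ and $R$. For large $N$, given a schedule of size $t$ with at most $R$ layers and a guard $X$, one can find a route between its first and last states of cost at most $t+2|X|+\varepsilon N$.*

*Proof.* Take $L$ from Lemma 4 for $\varepsilon/R$. The undirected graph formed by the arcs of all states has degree at most $2R+2$.

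We build a permutation $\omega$ of $X$ one value at a time, adding a new edge $\{x,\omega(x)\}$ to the graph at each step. Degrees stay at most $2R+4$, so balls of radius $2L$ have at most $C=C(R,L)$ vertices. For all but the last $C$ elements $x$, we can choose an unused value $\omega(x)$ at current distance greater than $2L$ from $x$. Let $B$ be the set of remaining elements, and complete $\omega$ arbitrarily.

Let $\alpha'$ be a state. Every cycle of $\alpha'\omega$ meets $X$, since otherwise it would be a cycle of $\alpha'$ avoiding the guard. Suppose that such a cycle has length less than $L$ and avoids $B$. It gives a closed walk of length less than $2L$ that uses at least one new edge and uses each new edge at most once. The last-added of these edges contradicts the choice of $\omega$.

For $N\ge CL$, Lemma 4 therefore applies to every layer after right multiplication by $\omega$. Introducing and removing $\omega$ costs at most $2|X|$. ∎

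## Sorting instances with a small cut

An *$L$-grading* of $\alpha$ is a map $a$ from the symbols to $\mathbb Z_L$ such that $a(\alpha(x))=a(x)+1$. It takes each value $N/L$ times.

**Lemma 6.** *Fix $L$. If $N$ is large and $\alpha,\alpha'$ have a common $L$-grading, one can find a route between them of cost at most $h(\alpha,\alpha')/2+3N/L$.*

*Proof.* The permutation $\alpha'\alpha^{-1}$ preserves the grading $a$. Write each of its cycles of even length $\ell$ as a cycle of length $\ell-1$ times a swap. Pair swaps of the same grade, and write each pair as a product of two 3-cycles. This takes two layers. At most $L$ swaps remain, and an initial jump of cost at most $2L$ handles them.

A cycle of length $2k+1$ is a product of $k$ 3-cycles in two layers. Indeed, it is conjugate to the product of $(0\,1\,2)(4\,5\,6)\cdots$ and $(2\,3\,4)(6\,7\,8)\cdots$, with $k$ factors in all.

We obtain a schedule with four layers and size at most $h(\alpha,\alpha')/2$. All its states are graded by $a$, so $a^{-1}(0)$ is a guard. Apply Theorem 5 with $\varepsilon=1/(2L)$. ∎

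**Theorem 7.** *Fix $\varepsilon>0$ and $M$. For large $N$, given chromosomes $\alpha,\beta$ and a partition into parts of size at most $M$, one can find a route from $\alpha$ to $\beta$ of cost at most*
$$d(\alpha,\beta)+\tfrac12\bigl(\operatorname{cut}(\alpha)+\operatorname{cut}(\beta)\bigr)+O(\varepsilon N).$$

*Proof.* Put $L=\lceil1/\varepsilon\rceil$. We may assume that $L$ divides $N$, by expanding one symbol into the same short string in both chromosomes and making the new symbols singleton parts. Choose $L$-gradings $a$ of $\alpha$ and $b$ of $\beta$.

The *type* of a part is its isomorphism class, recording $a$, $b$, and the arcs of $\alpha$ and of $\beta$ inside it. There are finitely many types. The *profile* of the instance lists the fraction of symbols in parts of each type, followed by the number $d(\alpha,\beta)/N\in[0,1]$.

The profiles of all such graded, partitioned instances form a bounded subset of a finite-dimensional space. Hence there is a finite table of instances such that every profile is within $\ell_1$-distance $\varepsilon$ of the profile of a table entry. The table depends only on $\varepsilon$ and $M$, and stores an optimal solution for each entry. The algorithm runs the following construction for every entry and keeps the cheapest route. We analyse an entry $J$, on $n_J$ symbols, whose profile is within $\varepsilon$ of the input's.

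Let $(\alpha^*,\beta^*)$ be the disjoint union of $k=\lfloor N/n_J\rfloor$ copies of $J$ and, if needed, one common cycle on $N-kn_J$ further symbols. All cycle lengths are multiples of $L$, so the gradings of $J$ extend to gradings $a^*,b^*$.

Close $\alpha^*$ on the right, run the stored solution in each copy, and remove the closing. Every intermediate closed permutation is a chromosome. This gives a route from $\alpha^*$ to $\beta^*$ of cost at most
$$k\,d(J)+2(k+1)\le d(\alpha,\beta)+O(\varepsilon N).$$

Now identify the two symbol sets, matching as many parts as possible by isomorphisms. The set $U$ of unmatched symbols has size at most $\varepsilon N+n_J$, and is identified arbitrarily. Then
$$h(\alpha,\alpha^*)\le\operatorname{cut}(\alpha)+|U|.$$
The gradings $a$ and $a^*$ agree outside $U$ and take each value equally often. So some permutation $\psi$ supported on $U$ satisfies $a\psi=a^*$. The permutation $\psi\alpha^*\psi^{-1}$ is graded by $a$ and differs from $\alpha^*$ in at most $2|U|$ arcs.

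Lemma 6 and one jump now give a route from $\alpha$ to $\alpha^*$ of cost at most $\operatorname{cut}(\alpha)/2+O(\varepsilon N)$. The same argument joins $\beta^*$ to $\beta$. ∎

## New approximation ratio for SBT

When $\beta\alpha^{-1}$ is a product of disjoint 3-cycles, we call them *triangles*. We will remove triangles at a cost of at most $4/3$ each, until what remains splits into bounded parts.

### Auxiliary results

Let $\alpha$ be any permutation and $P$ a set of symbols. An *anchoring* selects some gaps of $P$, at least one on each cycle meeting $P$.

For $\theta$ supported on $P$, a *loop* of $\theta\alpha$ is a cycle that meets $P$ and contains no anchored gap. Cutting the other cycles that meet $P$ just after the first symbol of every anchored gap gives paths, called *strands*. For $x,y\in P$, left multiplication by the swap $(x\,y)$ acts as follows.

- If $x$ and $y$ are on different strands, it exchanges the portions preceding them and creates no loop.
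- If $x$ precedes $y$ on one strand, it cuts out a loop running from $x$ to just before $y$.
- If one is on a loop and the other on a strand, it absorbs the loop into the strand.

For a 3-cycle $g$ and a symbol $z$ that it moves, we use the factorisation
$$g=g''_z\,g'_z,\qquad g'_z=(z\;\,g(z)),\quad g''_z=(g^{-1}(z)\;\,z).$$

A *site* consists of two triangles $v=(A\,C\,B)$ and $u$, with an anchoring of their six symbols, such that:

1. $A$ precedes $B$ on a strand of $\alpha$, and $C$ is on another strand;
2. $u$ has symbols both inside and outside the path $Z$ from $A$ to just before $B$.

The factorisation $v=v''_Av'_A$ shows that $Z$ is the only loop of $v\alpha$. It also shows that the portion before $A$ and the portion from $B$ onwards end up on different strands.

**Lemma 8.** *Consider two sites lying in permutations on disjoint sets, and let $\alpha$ be the union of these permutations. There are 3-cycles $\tau_1,\dots,\tau_4$ on their twelve symbols such that no $\tau_i\cdots\tau_1\alpha$ has a loop. Applying all four replaces the four triangles by a single triangle, which has symbols in both sites.*

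*Proof.* Denote the first site by $v,u,Z$ and the second by $\bar v,\bar u,\bar Z$. In the first site we choose $g\in\{u,v\}$, a symbol $e$ of $g$, and a symbol $e'$ of $g''_e$.

*Case 1: $uv\alpha$ has no loop avoiding $A$.* Take $g=v$ and $e=e'=A$.

*Case 2: $uv\alpha$ has a loop avoiding $A$.* Take $g=u$. Write $u=(x\,y\,z)$, where membership in $Z$ separates $y$ from the other two symbols. We claim that, for some $e\in\{x,y\}$, the symbol $u(e)$ does not precede $e$ on a strand of $\alpha$.

Otherwise $z,y,x$ lie in this order on one strand. As $Z$ is an interval, $y\in Z$, the symbol $z$ precedes $A$, and $x$ follows $B$. Thus $z$ and $x$ are on different strands of $v\alpha$. Then $(x\,y)$ absorbs $Z$, and $(z\,x)$ creates no loop. So $uv\alpha$ has no loop, a contradiction.

For this $e$, the permutation $u'_e\alpha$ has no loop avoiding $e$. Moreover $u'_ev\alpha$ has no loop, because $u'_e$ absorbs $Z$. Hence $uv\alpha$ has exactly one loop, and it contains a symbol of $u''_e$. Call this symbol $e'$.

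In the second site, $\bar u$ maps some symbol out of $\bar Z$ and some symbol into $\bar Z$. We choose $f,f'$ as follows.

- If $e'\ne e$, take $f'=f\in\bar Z$ with $\bar u(f)\notin\bar Z$.
- If $e'=e$, take $f'\notin\bar Z$ with $f=\bar u(f')\in\bar Z$.

In both cases $f\in\bar Z$, and $\bar u'_{f'}\bar v\alpha$ has no loop. Put
$$\mu_1=(e\,f)\,g'_e,\qquad \mu_2=(e'\,f')\,g''_e\,\bar u'_{f'}\,(e\,f).$$
Clearly $\mu_1$ is a 3-cycle. Multiplying out gives $\mu_2=(e\;\,\bar u(f)\;\,e')$ if $e'\ne e$, and $\mu_2=(f\;\,g^{-1}(e)\;\,f')$ if $e'=e$.

We apply the 3-cycles in the order shown below. Each partial product is a swap between the sites, times one factor in each site.

| Case | 3-cycle applied | Swap | First site | Second site | Possible loop before the swap |
|---|---|---|---|---|---|
| 1 | $\mu_1$ | $(e\,f)$ | $v'_A$ | identity | none |
| 1 | $\bar v$ | $(e\,f)$ | $v'_A$ | $\bar v$ | through $f$ |
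| 1 | $\mu_2$ | $(e'\,f')$ | $v$ | $\bar u'_{f'}\bar v$ | through $e'$ |
| 1 | $u$ | $(e'\,f')$ | $uv$ | $\bar u'_{f'}\bar v$ | through $e'$ |
| 2 | $\mu_1$ | $(e\,f)$ | $u'_e$ | identity | through $e$ |
| 2 | $v$ | $(e\,f)$ | $u'_ev$ | identity | none |
| 2 | $\bar v$ | $(e\,f)$ | $u'_ev$ | $\bar v$ | through $f$ |
| 2 | $\mu_2$ | $(e'\,f')$ | $uv$ | $\bar u'_{f'}\bar v$ | through $e'$ |

In every row, the swap either acts on different strands or absorbs the only loop. Finally,
$$uv\bar u\bar v\,(\tau_4\tau_3\tau_2\tau_1)^{-1}=\bar u''_{f'}\,(e'\,f'),$$
which is a 3-cycle containing $e'$ and $f'$. ∎

We call $\{e',f'\}$ the *link* of the new triangle.

### Removing triangles

**Lemma 9.** *For every $\delta\in(0,1)$ there is $M$ with the following property. Let $N$ be large, and let $\alpha_0,\beta$ be chromosomes such that $\beta\alpha_0^{-1}$ consists of $t$ triangles. One can find an integer $\Delta\ge0$, a chromosome $\alpha^+$, a route from $\alpha_0$ to $\alpha^+$, and a partition into parts of size at most $M$, such that:*

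1. *the route costs at most $4\Delta/3+O(\delta N)$, and $\|\beta(\alpha^+)^{-1}\|\le t-\Delta+O(\delta N)$;*
2. *$\operatorname{cut}(\beta)=O(\delta N)$;*
3. *all but $O(\delta N)$ cut arcs of $\alpha_0$ enter symbols of a set of $\Delta+O(\delta N)$ original triangles.*

*Proof.* Choose integers $L,\Lambda,M$ with
$$\frac{1+\ln(2L)}{L}\le\delta,\qquad \ln\frac{\Lambda}{12L}\ge\frac5\delta,\qquad M\ge\frac{2\Lambda}{\delta}.$$
We build a schedule from $\alpha_0$ in rounds. Let $\alpha$ denote the permutation at the start of the current round. Some symbols will be permanently *marked*. A marked symbol has weight $\Lambda$, and any other symbol has weight 1. At the start of every round, each cycle of $\alpha$ will have weight at least $12L$.

*Candidates.* For a triangle $v$, anchor each of its gaps of weight at least $\Lambda$. On every cycle met by $v$ that has no such gap, anchor one heaviest gap. Call $v$ *open* if at least two gaps are anchored, that is, if its symbols lie on at least two strands.

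If $v$ is open and $v\alpha$ has no loop, then $v$ alone is a *candidate*. If $v$ is open and $v\alpha$ has a loop, the swap rules force $v=(A\,C\,B)$, with $A$ before $B$ on one strand and $C$ on another. The loop $Z$ has fewer than $\Lambda$ symbols. Some other triangle $u$ has symbols both inside and outside $Z$, since otherwise $Z$ would be invariant under the chromosome $\beta$.

Adding the symbols of $u$ splits each anchored gap into at most four gaps, of which we anchor one heaviest. We also anchor one heaviest gap on each further cycle met by $u$. The resulting site is the candidate of $v$.

For either kind of candidate, an anchored gap on a cycle of weight $w$ has weight at least $\min(\Lambda,w)/12$. If $w<\Lambda$, the cycle carries exactly one anchored gap.

*Rounds.* We stop when at most $\delta N$ triangles are open. Otherwise, say that two candidates conflict if a symbol of one reaches a symbol of the other in at most $\Lambda$ steps of $\alpha$, possibly zero. A symbol belongs to at most $3\Lambda+1$ candidates. We can therefore greedily select $\delta N/(100\Lambda^2)$ or more candidates without conflicts.

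Let $\Gamma$ be the undirected graph formed by the arcs of $\beta$ and all links created so far. Repeatedly pair two selected sites at distance greater than $M$ in $\Gamma$. For each pair, take the 3-cycles of Lemma 8, computed with the sites in separate copies of $\alpha$, and add the link to $\Gamma$.

The round has four layers. Layer $j$ contains $\tau_j$ of every pair, and the first layer also contains the selected single triangles. The paired sites and these single triangles are the *used* candidates. They reduce the number of triangles by at least one each.

In round $i$, the graph $\Gamma$ has degree at most $i+2$. So the number of unpaired sites is bounded in terms of $i$ and $M$. For large $N$, at least half of the selected candidates are thus used in each of the first $200\Lambda^2/\delta$ rounds. Since $t\le N/3$, the process stops within that many rounds.

*Stretches.* Consider each gap of a used candidate that is anchored or has at least $\Lambda$ symbols. Its *stretch* consists of its first $\Lambda$ symbols, or the whole gap if it is shorter. As there are no conflicts, stretches remain intact during the round.

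We claim that any cycle of a state of the round that meets a used candidate contains a stretch. Suppose not, and follow the cycle from a symbol of that candidate. It traverses only unanchored gaps of fewer than $\Lambda$ symbols, and these contain no symbol of another used candidate. It is therefore a loop for a single triangle, or for a pair of sites in separate copies of $\alpha$. Neither is possible.

There are at most $2N$ stretches over all rounds, and each has weight at least $L$.

*Marks.* After a round, mark one symbol on each cycle of weight less than $12L$. This restores the weight condition. To count the marks, give a cycle of weight $w$ the potential $\max\{0,\ln(\Lambda/w)\}$. The total potential is initially zero.

A new cycle contains a stretch. Its potential exceeds that of the old cycle containing this stretch by at most $\ln12$. An old cycle of positive potential meets at most one used candidate, and so supplies at most one stretch. Hence all rounds together raise the total potential by at most $2N\ln12<5N$. Each mark lowers it by at least $5/\delta$, so there are at most $\delta N$ marks.

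*The route.* A stretch without a marked symbol has at least $L$ symbols. Repeatedly choose a symbol meeting as many of these stretches as possible among those not yet met. Each choice meets at least a fraction $L/N$ of them. After $\lceil(N/L)\ln(2L)\rceil$ choices at most $N/L$ remain, and we take one symbol from each.

These symbols, the marks and one arbitrary symbol form a set $X$ of size $O(\delta N)$. By the claim and induction over the rounds, $X$ is a guard.

Let $\alpha'$ be the last state, and let $\beta\alpha'^{-1}$ have $t-\Delta$ triangles. The schedule has size at most $4\Delta/3$. Apply Theorem 5, and close $\alpha'$ into $\alpha^+$ by changing at most $|X|$ arcs. This proves (1).

*The partition.* Each cycle of $\alpha'$ with at most $M$ symbols is a part. Split each longer cycle into as few paths of at most $M$ symbols as possible. Then $\operatorname{cut}(\alpha')\le2N/M\le\delta N/\Lambda$.

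A triangle that is not open lies on a path of $\alpha'$ with at most $2\Lambda$ arcs, starting at one of its symbols. Each arc lies on at most $2\Lambda$ such paths. So all but $3\delta N$ final triangles lie inside a part. Since $\beta$ is the product of these triangles and $\alpha'$, we get $\operatorname{cut}(\beta)\le10\delta N$. This proves (2).

It remains to count the final triangles that were created by Lemma 8. The cut arcs divide $\beta$ into at most $10\delta N$ paths. Regard these paths as vertices, and regard as edges the links of those new final triangles that lie inside a part.

This multigraph is a forest. Indeed, the last-created link of a cycle would have its ends joined, within one part, by arcs of $\beta$ and earlier links. They would have been at distance less than $M$ in $\Gamma$, contrary to the pairing rule.

Thus at most $13\delta N$ final triangles are new, and at most $\Delta+13\delta N$ original triangles were used. Every arc of $\alpha_0$ that does not enter one of these is also an arc of $\alpha'$. This proves (3). ∎

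### The (1.36 + ε)-approximation algorithm

Fix $\varepsilon\in(0,1)$. Put $q=60$, $K=\lceil4q^4/\varepsilon\rceil$ and $\delta=\varepsilon/K$. Let $m_0\ge1/\varepsilon$ be a constant large enough for Lemma 9 and Theorem 7 to apply below.

**Algorithm 1.** The input is $\pi$, with $m=\|\bar\iota\bar\pi^{-1}\|$.

1. Reduce the instance. If $m<m_0$, solve it exactly and stop.
2. Simplify it, obtaining $(\alpha,\beta)$ on $N\le3m$ symbols.
3. While $\beta\alpha^{-1}$ has two swaps $(a\,b)$ and $(c\,d)$, apply to $\alpha$ the applicable 3-cycle on $\{a,b,c\}$. This replaces the two swaps by one triangle.
4. While more than $4q^4N/K$ triangles are $K$-spread in $\beta$, apply Lemma 3 to $\beta$ and the inverses of these triangles. If the result has three cycles, close it on the left, using symbols of the triangles just removed.
5. Apply Lemma 9 to $(\alpha,\beta)$, obtaining $\Delta$, $\alpha^+$ and a partition.
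6. *First solution.* Follow the routes of steps 3 and 5, go from $\alpha^+$ to $\beta$ by Theorem 1, and follow the route of step 4 backwards. Convert this route into transpositions and delete the inserted symbols.
7. *Second solution.* Restrict the partition to the reduced instance of step 1, and apply Theorem 7 to that instance.
8. Return the shorter solution, restoring the blocks contracted in step 1.

Step 3 leaves only triangles, because $\beta\alpha^{-1}$ is even. In step 4 the result has one or three cycles, by parity. If there are three, each contains a symbol of a removed triangle, since otherwise it would be a cycle of the previous $\beta$. The closing therefore exists and adds one triangle, disjoint from all others.

**Theorem 10.** *For fixed $\varepsilon$, Algorithm 1 runs in polynomial time.*

*Proof.* The exact search in step 1 involves a bounded number of symbols. The loops in steps 2–4 have $O(m)$ iterations. All other work is done by the polynomial-time constructions above, with fixed parameters. ∎

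**Theorem 11.** *Algorithm 1 sorts $\pi$ with at most*
$$\frac{33}{25}\,m+\frac1{25}\,d_t(\pi)+O(\varepsilon m)$$
*transpositions. Consequently, for every $\varepsilon>0$, SBT has a deterministic polynomial-time $(34/25+\varepsilon)$-approximation algorithm.*

*Proof.* An exact solution meets the bound when $d_t(\pi)\le 11m/8$. For the finitely many reduced instances solved in step 1, the output is optimal, and the displayed bound is needed and asserted only for $m\ge m_0$. Assume this from now on.

Suppose that step 3 runs $k$ times and step 4 runs $b$ times. An iteration of step 3 costs 1, lowers the 3-norm by 1, and changes three arcs of $\alpha$. An iteration of step 4 costs at most 75, lowers the 3-norm by at least 59, and changes at most 180 arcs of $\beta$. So the length $F_1$ of the first solution satisfies
$$F_1\le k+75b+\frac43\Delta+\frac{11}8(m-k-59b-\Delta)+O(\varepsilon m)=\frac{11}8m-G+O(\varepsilon m),\tag{2}$$
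where
$$G=\frac38k+\frac{49}8b+\frac1{24}\Delta.$$

We next bound the cut of the pair $(\alpha,\beta)$ given to step 5. Put $\sigma=\beta\alpha^{-1}$. A triangle that is not $K$-spread in $\beta$ has symbols $x,y$ such that the $\beta$-path from $\beta^{-1}(x)$ through $x$ to $y$ has at most $K$ arcs.

Suppose that none of these arcs is cut. Then $x,y,\beta^{-1}(x),\beta^{-1}(y)$ lie in one part. We have $\sigma(x)=y$ or $\sigma(y)=x$, and $\alpha^{-1}=\beta^{-1}\sigma$. Hence the arc of $\alpha$ entering $x$, or the one entering $y$, is not cut.

The number of triangles entered by three cut arcs of $\alpha$ is therefore at most
$$4q^4N/K+K\operatorname{cut}(\beta)=O(\varepsilon m).$$
By Lemma 9, $\operatorname{cut}(\alpha)+\operatorname{cut}(\beta)\le2\Delta+O(\varepsilon m)$.

Undoing steps 3 and 4 adds at most $3k+180b$ cut arcs, and deleting the inserted symbols adds none. Since $3k+180b+2\Delta\le48G$, Theorem 7 bounds the length of the second solution by
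$$F_2\le d_t(\pi)+24G+O(\varepsilon m).\tag{3}$$

The saving $G$ cancels in a weighted average of (2) and (3):
$$\min(F_1,F_2)\le\frac{24F_1+F_2}{25}\le\frac{33m+d_t(\pi)}{25}+O(\varepsilon m).$$
Finally, use $m\le d_t(\pi)$ and rescale $\varepsilon$. Instances with $m<m_0$ are solved with ratio 1. ∎

## SBT has no approximation scheme unless P = NP

We reduce from the following problem.

**Theorem 12** (Feige [16]). *There is $\eta>0$ for which the following is NP-hard. Given a formula with three literals per clause and five occurrences per variable, distinguish the case where it is satisfiable from the case where every assignment fails at least a fraction $\eta$ of its clauses.*

### Switches and nodes

A *switch* has three entrances and three exits, numbered modulo 3. It leads entrance $i$ to exit $i$ before it is *fired*, and to exit $i+1$ afterwards.

Match all exits of a collection of switches to all entrances by *wires*, and take the wires as symbols. Each set of fired switches defines a permutation, which sends a wire to the next wire along the network. Firing a switch is left multiplication by a 3-cycle on its exit wires. These 3-cycles are disjoint.

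A *port* is an (entrance, exit) pair of one switch. An *input* $(i,i+1)$ is *connected* after firing, and an *output* $(i,i)$ is connected before firing. A *ring* on a cyclic list of ports wires the exit of each port to the entrance of the next. Its wires form a cycle exactly when all its ports are connected. Entrances and exits not wired by the gadgets and rings below are *spare*.

A *relay* is one switch with input $(1,2)$ and output $(3,3)$. Its exit 1 is spare.

A *fork* or *join* consists of two switches $w,v$ and a relay $p$. The *inner port* is the input of $p$ in a fork, and the output of $p$ in a join. There are four wires:

- $W_1$, from exit 1 of $w$ to entrance 1 of $v$;
- $W_2$, from exit 2 of $v$ to entrance 1 of $w$;
- $W_3$, from exit 1 of $v$ to the entrance of the inner port;
- $W_4$, from the exit of the inner port to entrance 3 of $w$.

The ports of the gadget are the input $(2,3)$ of $w$, the output $(3,3)$ of $v$, and the other port of $p$. Exit 2 of $w$ is spare. The gadgets have two properties.

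**(a)** The only possible cycles on $W_1,\dots,W_4$ are $(W_1\,W_2)$ and $(W_1\,W_3\,W_4)$. The first occurs when $v$ is fired and $w$ is not. The second occurs when $w$ is fired, $v$ is not, and the inner port is connected. So exactly one firing order avoids both: $w,v,p$ in a fork, and $p,w,v$ in a join. In this order, all inputs of the gadget fire before all its outputs.

**(b)** At every stage of this order, the entrance of a disconnected port leads to a spare exit. This is immediate for a relay and for the input of $w$. If the output of $v$ is disconnected, both $w$ and $v$ are fired. The path then takes $W_3$, and either leaves through exit 1 of $p$ or continues along $W_4,W_1,W_2$ to exit 2 of $w$.

A *node* is a sequence of eleven joins, a central relay, and eleven forks. Consecutive gadgets are tied by a ring on an output of the earlier one and an input of the later one. A node has 67 switches, twelve free inputs and twelve free outputs.

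Any firing order that creates no cycle inside a node fires its free inputs before its central relay, and its free outputs afterwards. Firing the gadgets one after another, each as in (a), is such an order.

### The reduction

**Theorem 13.** *There is $c>0$ such that approximating $d_t(\pi)$ within a factor $1+c$ is NP-hard.*

*Proof.* Take a formula as in Theorem 12, with $s$ clauses. Create a node for each clause and for each occurrence of a literal. Add the following rings, always using fresh ports.

- For each clause, add a ring on an input of its node and an output of each of its three occurrence nodes.
- For each pair of complementary occurrences $\ell\in C$ and $\ell'\in C'$, add two rings. Each contains an input of $\ell$ and an input of $\ell'$. One also contains an output of $C$, and the other an output of $C'$.

Twelve ports of each kind per node suffice. Take $L$ copies of this network, indexed by $\mathbb Z_L$, where $L$ is a constant chosen below. Wire the spare exits of copy $j$ to the spare entrances of copy $j+1$. There are $N=804sL$ wires. Let $X$ be the set of wires from copy $L-1$ to copy 0, so that $|X|\le N/L$.

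Suppose that every gadget is at a stage of its order in (a), and that every ring has a disconnected port. By (a) and (b), every cycle then uses a spare exit. It must pass through all copies, and so meets $X$.

This applies to the permutation $\alpha$ with no switch fired and to the permutation $\beta$ with all switches fired, because every ring has both an input and an output. Close them into chromosomes $\rho\alpha$ and $\rho'\beta$, with $|\rho|,|\rho'|\le N/L$. These form the SBT instance. Let $t$ be their distance.

*Satisfiable formulas.* Fix a satisfying assignment. Fire the nodes of true occurrences, then the clause nodes, then the nodes of false occurrences. Working in parallel within each phase gives a schedule with 201 layers and size $N/3$.

Each clause ring has an output disconnected before its input is connected. Each ring for complementary occurrences has its output disconnected before the input of the false occurrence is connected. So $X$ is a guard. For large $N$, Theorem 5 with $\varepsilon=1/L$ and the two closings give
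$$t\le\left(\frac13+\frac5L\right)N.\tag{4}$$

*Formulas far from satisfiable.* Fix a sequence of $t$ transpositions from $\rho\alpha$ to $\rho'\beta$. Call a switch *intact* if $\rho$ and $\rho'$ fix its exit wires. At most $2N/L$ switches are not intact. The 3-cycle $\gamma$ of an intact switch is a cycle of the product of the transpositions.

Call an intact switch *pure* if each of its exit wires $y$ is moved by exactly one transposition, at time $i(y)$. The image of $y$ under the partial products first moves at time $i(y)$, and reaches $\gamma(y)$ at time $i(\gamma(y))$. Thus $i(y)\le i(\gamma(y))$ for all three wires, and the three times coincide. So a pure switch is fired by a single transposition, and no other transposition changes an arc through it.

The transpositions move $3t$ symbols in total, counted with multiplicity. Every intact switch accounts for at least three of these, and for at least four if it is not pure. Hence the number of switches that are not pure is at most
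$$3t-N+8N/L.\tag{5}$$

In one copy of the network, call a clause *good* if all switches in its node and in its three occurrence nodes are pure. Let $T$ denote the firing time of the central relay of such a node. Every intermediate permutation is a chromosome, so no ring or gadget ever forms a cycle.

The ring of a good clause $C$ therefore gives an occurrence $\ell\in C$ with $T(\ell)<T(C)$. Select one such occurrence for each good clause. If two selected occurrences $\ell\in C$ and $\ell'\in C'$ were complementary, their two rings would force
$$\max\{T(C),T(C')\}<\max\{T(\ell),T(\ell')\},$$
a contradiction. So one assignment satisfies all good clauses of the copy.

If every assignment fails a fraction $\eta$ of the clauses, at least $\eta sL=\eta N/804$ switches are therefore not pure. By (5),
$$t\ge\left(\frac13+\frac{\eta}{2412}-\frac3L\right)N.\tag{6}$$
For a sufficiently large constant $L$, the bounds (4) and (6) differ by a constant factor greater than 1. ∎

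## Conclusions

The approximation ratio for SBT can be lowered from 1.375 to $1.36+\varepsilon$, but it cannot be brought arbitrarily close to 1 unless P = NP. The second statement answers the question of Bulteau, Fertin and Rusu [6]. The first is consistent with the palisade barrier [7], because Theorem 7 compares its solution with the true distance rather than with the cycle bound.

The algorithm is of theoretical interest only. Its constants are very large. Moreover, the finite table in Theorem 7 comes from compactness, and we give no computable bound on the size of its entries. Thus we prove that an algorithm exists for each fixed $\varepsilon$, without constructing it uniformly from $\varepsilon$.

We have not determined the optimal ratio. Assuming P ≠ NP, it lies between $1+c$ and $34/25$. Narrowing this interval, and finding a practical algorithm with ratio below 1.375, remain open.
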